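\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\oD}{\overline{D}}
\newcommand{\Ar}{\mathrm{Area}}
\newcommand{\uni}{\mathrm{Uni}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Spatial shuffling by exchanging two cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Pal modeled the shuffling of $m$ cards on a table by random local gathering and spreading. Their theorem says that the model has a reflected jump-diffusion limit, in which the order of the cards mixes within an explicit multiple of $\log m$. We give a short proof. Convergence is reduced to the martingale central limit theorem by one Gronwall estimate. Mixing is reduced, by transpositions, to the time two cards need to meet, and this time is bounded by one supermartingale. The resulting rate is polynomial in the radius of the palm, whereas the original rate is exponentially small.
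\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The lazy gathering model of spatial shuffling}
Place $m$ labeled cards, regarded as points, on the table $D=[0,1]^2$. A circular palm comes down repeatedly at random places and drags some of the cards beneath it a short way. Occasionally it first sweeps those cards into one heap. At the end the cards are picked up from left to right. How long must this go on before their order is nearly uniform? The model and the question are due to Diaconis and Pal \cite{DP}.

Here are the details. Fix $\delta>0$ and $0<p<1$, and put $q=1-p$. Let $U$ be the closed disc of radius $\delta$ about the origin and let $\oD=D+U$. Write $\Pi$ for the nearest-point projection of $\rr^2$ onto $D$; it truncates each coordinate to $[0,1]$. The \emph{gather} $G^w$ at $w\in\oD$ sends every card in $w+U$ to $\Pi w$ and leaves the others in place. Directions are drawn from a law $\nu_0$ on $[0,2\pi]$.

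\begin{asmp}\label{asmp:unbiased}
If $\theta\sim\nu_0$, the vector $(\cos\theta,\sin\theta)$ has mean zero and covariance $\sigma^2I_2$. Taking traces shows that $\sigma^2=1/2$.
\end{asmp}

\begin{defn}\label{defn:chain}(\textbf{The $m$ point motion under lazy gathering})
Fix $0<\mu\le1$ and $n\ge2$. Take a Poisson point process of intensity $n\,dt\,dw$ on $(0,\infty)\times\oD$. At each atom $(t_i,w_i)$ do the following, with all choices independent.
\begin{enumerate}[(a)]
\item With probability $\mu/n$, apply $G^{w_i}$.
\item Draw $\theta_i\sim\nu_0$ and Bernoulli$(p)$ variables $H_1(i),\dots,H_m(i)$. If card $j$ now lies at $x\in w_i+U$ and $H_j(i)=1$, \emph{spread} it to $\Pi\big(x+n^{-1/2}(\cos\theta_i,\sin\theta_i)\big)$.
\end{enumerate}
The positions form a right-continuous process $Z^n=(Z^n_1,\dots,Z^n_m)$ in $D^m$.
\end{defn}

\begin{rmk}
The parameter $\mu$ covers two normalizations in \cite{DP}. The chain there is defined with $\mu=1$, while the limit is described with gathers at total rate one, which is $\mu=1/\Ar(\oD)$. Both values satisfy $\mu\ge(1+2\delta)^{-2}$.
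\end{rmk}

For a process in $D^m$, let $\gamma(t)$ list the labels at time $t$ by increasing first coordinate, with ties broken uniformly at random. For $0<\epsilon<1$, let $\tmix(\epsilon)$ be the first time at which the law of $\gamma(t)$ is within total variation distance $\epsilon$ of the uniform law $\uni$, for every initial configuration. Parts (i) and (iii) below make up Theorem 1 of \cite{DP}. Part (ii) is the stronger estimate that our proof gives.

\begin{thm}\label{thm:main}
Let Assumption \ref{asmp:unbiased} hold and let $m\ge2$.
\begin{enumerate}[(i)]
\item From any initial configuration, $Z^n$ converges weakly in the Skorokhod space, as $n\to\infty$, to the reflected jump-diffusion $Z$ of Definition \ref{defn:limit}. Between gathers, $Z$ solves the stochastic differential equation \eqref{eq:sde}.
\item For $Z$, from any initial configuration and for all $t\ge0$,
\begin{equation}\label{eq:alpha}
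\norm{\gamma(t)-\uni}_{\TV}\le1.03\,(m-1)e^{-\alpha t},\qquad
\alpha:=\begin{cases}\mu pq\delta^4/30,&\delta\le1,\\ \mu\delta^2/6,&\delta>1.\end{cases}
\end{equation}
\item If $\mu\ge(1+2\delta)^{-2}$, then $\tmix(\epsilon)\le\fp^{-1}\log(m/\epsilon)$ for $Z$, where
\begin{equation}\label{eq:fp}
\fp:=\frac{\delta^2}{2p\pi\sigma^2(1+2\delta)^2}\,K_0\left(\frac{\sqrt2+2\delta}{\sigma\delta\sqrt{\pi pq}}\right)\in(0,1)
\end{equation}
and $K_0$ is the modified Bessel function of the second kind.
\end{enumerate}
\end{thm}

As $\delta\to0$, the constant $\fp$ is exponentially small in $1/\delta$, while $\alpha$ is of order $\delta^4$. For $\delta=0.3$, $p=1/2$ and gathers at rate one, $\fp\approx1.9\times10^{-7}$ and $\alpha\approx2.7\times10^{-5}$. The function $K_0$ enters our argument only in its last paragraph, where the two constants are compared.

Section \ref{sec:exchange} reduces mixing to a meeting time. Section \ref{sec:limit} proves (i), and Section \ref{sec:meeting} proves (ii) and (iii). No result of \cite{DP} is assumed.

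\subsection{Review of literature}
The book \cite{DF} surveys card shuffling and has a chapter on this kind of shuffle. The proof in \cite{DP} couples the deck with a second deck, using consistency of the motions for different $m$. It estimates the chance of gathering two cards by a time change, a comparison of Bessel processes and the resolvent of planar Brownian motion. It obtains the limit by treating one card first, deducing tightness and identifying the limit points. None of these steps is needed here. From \cite{DP} we keep the focus on the meeting of two cards, the use of the Skorokhod map, and the computation of the covariance and its ellipticity.

We also avoid two assertions in the arXiv version of \cite{DP} that fail as stated. One is that reflection in $[0,1]$ reduces the distance between two paths at each fixed time. (Start both at $1/2$, keep one constant, and send the other to $-1/4$ and back.) The other is that the meeting time is dominated by an exponential variable. (Cards more than $2\delta$ apart meet by time $t$ with probability $o(t)$.)

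The closest later work we know is that of White \cite{White}. He exchanges the futures of two cards that have met, and bounds separation distance for discrete shuffles by the time until all pairs have met. Section \ref{sec:exchange} combines the same exchange with the path argument of Bubley and Dyer \cite{BD}. For total variation this takes only a few lines.

The other techniques are classical. Writing a reflected equation as a path-dependent one goes back to Anderson and Orey \cite{AO}. Lemma \ref{lem:euler} is an elementary instance of the stability theory of Kurtz and Protter \cite{KP}; see S{\l}omi\'nski \cite{Slo} for Euler schemes with reflection. Dividing a martingale by the square root of its covariance is the usual way to represent it as a Brownian integral, and we do this before passing to the limit. Section \ref{sec:meeting} is a Foster--Lyapunov argument \cite{MT}, and it uses Tanaka's observation \cite{Tanaka} that reflection terms in a convex domain push two points toward each other.

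\section{Exchanging two cards}\label{sec:exchange}

Permutations act on $D^m$ by relabeling. Call a Markov process $Z$ on $D^m$ \emph{symmetric} if, for every permutation $g$, the process $gZ$ under $\Prob_z$ has the law of $Z$ under $\Prob_{gz}$.

\begin{lemma}\label{lem:exchange}
Let $Z$ be symmetric. For $i\ne j$, let $\tau_{ij}$ be a stopping time at which the strong Markov property holds and at which $Z_i=Z_j$, whenever it is finite. Then, from any initial configuration,
\[
\norm{\gamma(t)-\uni}_{\TV}\le(m-1)\,b(t),\qquad b(t):=\sup_{z,\ i\ne j}\Prob_z(\tau_{ij}>t).
\]
\end{lemma}

\begin{proof}
Let $P_t(z)$ be the law of $Z(t)$ under $\Prob_z$, and let $g$ be the transposition of $i$ and $j$. Since $g$ fixes $Z(\tau_{ij})$, symmetry and the strong Markov property show that $Z(t)$ and $gZ(t)$ have the same law on the event $\{\tau_{ij}\le t\}$. Hence $\norm{P_t(z)-P_t(gz)}_{\TV}\le b(t)$ for every $z$. An arbitrary permutation is a product of at most $m-1$ transpositions, so
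\[
\Big\lVert P_t(z)-\frac1{m!}\sum_gP_t(gz)\Big\rVert_{\TV}\le(m-1)\,b(t),
\]
where the sum is over all permutations. The averaged law is exchangeable, so the order of the cards under it is uniform. Passing from positions to their order does not increase total variation distance.
\end{proof}

\section{The jump-diffusion limit of the lazy gathering model}\label{sec:limit}

For $z\in D^m$ and $w\in\rr^2$, let $e(w)\in\rr^m$ have entries $e_j(w)=1\{w\in z_j+U\}$. Put
\begin{equation}\label{eq:F}
F(z)=p^2\int_{\rr^2}e(w)e(w)^{\mathsf T}dw+pq\pi\delta^2I_m,\qquad B(z)=F(z)\otimes\sigma^2I_2 .
\end{equation}
Thus $F_{jj}=p\pi\delta^2$, and $F_{ij}=p^2\Ar\big((z_i+U)\cap(z_j+U)\big)$ for $i\neq j$. The integral in \eqref{eq:F} is nonnegative definite, so
\[
B\ge vI_{2m},\qquad v:=pq\pi\delta^2/2 .
\]
Let $A$ be the positive definite square root of $B$.

\begin{defn}\label{defn:limit}
Let $\beta$ be a standard Brownian motion in $\rr^{2m}$. The \emph{diffusion} is the $[0,1]^{2m}$-valued solution of
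\begin{equation}\label{eq:sde}
Z(t)=z+\int_0^tA(Z(s))\,d\beta(s)+L^0(t)-L^1(t).
\end{equation}
Each coordinate of $L^0$ (respectively $L^1$) is continuous and nondecreasing, starts at zero, and grows only when the same coordinate of $Z$ is $0$ (respectively $1$). The \emph{jump-diffusion} follows \eqref{eq:sde} between the atoms $(s_k,w_k)$ of an independent Poisson process of intensity $\mu\,dt\,dw$ on $(0,\infty)\times\oD$. At time $s_k$ it restarts from $G^{w_k}(Z(s_k-))$.
\end{defn}

The terms $L^0,L^1$ are the boundary local times that appear in \cite{DP}. Indeed, for a coordinate $X\ge0$, Tanaka's formula \cite[Section 3.7]{KS} gives the local time at $0$ as $\int1\{X=0\}\,dX$. The martingale part of this integral has finite variation and so vanishes, leaving the corresponding coordinate of $L^0$. The same applies to $1-X$.

The \emph{spread chain} is the chain of Definition \ref{defn:chain} with all the gathering atoms deleted. It is driven by a Poisson process of intensity $(n-\mu)\,dt\,dw$.

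\begin{prop}\label{prop:spread}
Equation \eqref{eq:sde} has a pathwise unique strong solution. If $z^n\to z$ in $D^m$, the spread chain started at $z^n$ converges weakly to the diffusion started at $z$.
\end{prop}

Write $\norm{\psi}_t=\sup_{s\le t}|\psi(s)|$, where $|\cdot|$ is the Euclidean norm on vectors and on matrices. We use three standard facts.
\begin{enumerate}[(F1)]
\item \emph{The Skorokhod map} \cite[Theorem 1.4 and Corollary 1.6]{KLRS}, applied in each coordinate. For every right-continuous path $\psi$ in $\rr^{2m}$ with left limits, there is a unique path $\Gamma\psi=\psi+L^0-L^1$ in $[0,1]^{2m}$ whose terms $L^0,L^1$ are as in Definition \ref{defn:limit}, except that they may jump. The map $\Gamma$ is measurable, preserves continuity, and satisfies $\norm{\Gamma\psi-\Gamma\psi'}_t\le C\norm{\psi-\psi'}_t$.
\item \emph{It\^o's existence theorem} \cite[Theorem IX.2.1]{RY}. If $f$ is a bounded predictable functional with $|f(s,\psi)-f(s,\psi')|\le C\norm{\psi-\psi'}_s$, then $\Psi=z+\int f(s,\Psi)\,d\beta(s)$ has a pathwise unique strong solution.
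\item \emph{The martingale central limit theorem} \cite[Theorem 7.1.4]{EK}. Let $N^n$ be square-integrable martingales in $\rr^{2m}$, started at zero, with jumps bounded by constants that tend to zero. If their predictable covariations are $\langle N^n\rangle_t=c_ntI$ with $c_n\to1$, then $N^n$ converges weakly to $\beta$.
\end{enumerate}

The matrix $A$ is Lipschitz in $z$. Moving a disc of radius $\delta$ by $r$ changes it by a set of area at most $4\delta r$, so $B$ is Lipschitz. For two values $A,A'$, take the trace inner product of $A(A-A')+(A-A')A'=B-B'$ with $A-A'$. This gives $2\sqrt v\,|A-A'|\le|B-B'|$.

We shall see that the spread chain and the diffusion solve the \emph{same} equation,
\begin{equation}\label{eq:common}
Z=\Gamma\Big(z+\int_0^\cdot A(Z(s-))\,dN(s)\Big),
\end{equation}
with different driving martingales $N$. The next lemma says that the solution is nearly a continuous function of $(z,N)$.

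\begin{lemma}\label{lem:euler}
For each $\eta>0$ there is a measurable map $\Phi_\eta$ from pairs (point, path) to paths, continuous for locally uniform convergence, with the following property. Let $N$ be a square-integrable martingale with $N(0)=0$ and $\langle N\rangle_t=ctI$, where $c\le1$. Let $Z$ be an adapted solution of \eqref{eq:common}. Then
\[
\E\norm{Z-\Phi_\eta(z,N)}_T^2\le C_T\,\eta,
\]
where $C_T$ depends only on $T,m,p,\delta$.
\end{lemma}

\begin{proof}
Put $[s]=k\eta$ for $k\eta<s\le(k+1)\eta$. Let $\Phi_\eta(z,N)=\widehat Z$ be the Euler scheme
\[
\widehat Z=\Gamma\Big(z+\int_0^\cdot A(\widehat Z([s]))\,dN(s)\Big).
\]
On $(k\eta,(k+1)\eta]$ the integral grows by $A(\widehat Z(k\eta))(N(t)-N(k\eta))$. So (F1) and induction on $k$ show that $\Phi_\eta$ is well defined, measurable and continuous.

For a bounded predictable matrix $Q$, Doob's inequality gives
\begin{equation}\label{eq:doob}
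\E\Big\lVert\int_0^\cdot Q\,dN\Big\rVert_t^2\le4\int_0^t\E|Q(s)|^2\,ds .
\end{equation}
Apply (F1) to the input path in \eqref{eq:common} and to that path stopped at $[s]$, whose image is $Z$ stopped at $[s]$. Since $A$ is bounded, \eqref{eq:doob} yields $\E|Z(s-)-Z([s])|^2\le C\eta$. Now let $u(t)=\E\lVert Z-\widehat Z\rVert_t^2$, a bounded function. By (F1), \eqref{eq:doob} and the Lipschitz property of $A$,
\[
u(t)\le C\int_0^t\E\big|Z(s-)-\widehat Z([s])\big|^2ds\le C'\int_0^t\big(\eta+u(s)\big)\,ds .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Equation \eqref{eq:sde} is \eqref{eq:common} with $N=\beta$. Its solutions are the paths $\Gamma\Psi$, where $\Psi$ solves the equation in (F2) with $f(s,\psi)=A(\Gamma\psi(s))$. This proves the first claim.

In this proof let $Z^n$ denote the spread chain. Let $M^n=(M^n_1,\dots,M^n_m)$ be the sum of its steps before truncation:
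\[
M^n_j(t)=n^{-1/2}\sum_{t_i\le t}H_j(i)\,1\{w_i\in Z^n_j(t_i-)+U\}\,(\cos\theta_i,\sin\theta_i).
\]
The amounts removed by truncation meet the conditions on $L^0,L^1$ in (F1), so $Z^n=\Gamma(z^n+M^n)$. Every disc $Z_j^n+U$ lies in $\oD$. By Assumption \ref{asmp:unbiased} and the compensation formula for Poisson sums, $M^n$ is therefore a square-integrable martingale with
\[
\langle M^n\rangle_t=c_n\int_0^tB(Z^n(s))\,ds,\qquad c_n=1-\mu/n .
\]
Define $N^n=\int_0^\cdot A(Z^n(s-))^{-1}dM^n(s)$. Then $Z^n$ solves \eqref{eq:common} with data $(z^n,N^n)$. Moreover $\langle N^n\rangle_t=c_ntI$, and the jumps of $N^n$ are at most $\sqrt{m/(vn)}$. By (F3), $N^n$ converges weakly to $\beta$.

Skorokhod convergence to a continuous path is locally uniform. Hence, for each $\eta$, $\Phi_\eta(z^n,N^n)$ converges weakly to $\Phi_\eta(z,\beta)$. By Lemma \ref{lem:euler}, these processes approximate $Z^n$ and $Z$ as $\eta\to0$, uniformly in $n$. So $Z^n$ converges weakly to $Z$.
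\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By thinning, the gathering atoms $(s_k,w_k)$ of $Z^n$ form a Poisson process of intensity $\mu\,dt\,dw$ for every $n$, independent of the remaining atoms. Condition on the times $0=s_0<s_1<\cdots$ and cut the paths at these times. We show by induction that the first $k$ pieces of $Z^n$, together with $Z^n(s_k)$, converge jointly in law to their counterparts for $Z$. The case $k=0$ is trivial.

Given the past, the next piece is a spread chain started at $Z^n(s_k)$. Proposition \ref{prop:spread} allows converging initial points, so this piece converges jointly with the earlier ones. Its limit is continuous, so its endpoint $Z^n(s_{k+1}-)$ converges too. The point $w_{k+1}$ is independent of these pieces and has a density. Almost surely, then, no card of $Z(s_{k+1}-)$ is at distance exactly $\delta$ from it, and $G^{w_{k+1}}$ is continuous at $Z(s_{k+1}-)$. The spread that follows this gather moves each card by at most $n^{-1/2}$. Hence $Z^n(s_{k+1})$ converges jointly with the pieces, completing the induction.

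The pieces have continuous limits and are joined at the same times $s_k\to\infty$ for every $n$. So the joined paths converge weakly. Averaging over the times proves (i).
\end{proof}

\section{Estimates on the meeting time for the jump-diffusion}\label{sec:meeting}

From now on $Z$ is the jump-diffusion. For $i\ne j$, let $\tau=\tau_{ij}$ be the time of the first gather that catches both card $i$ and card $j$.

\begin{prop}\label{prop:meeting}
From any initial configuration, $\Prob(\tau>t)\le1.03\,e^{-\alpha t}$ for all $t\ge 0$.
\end{prop}

Write $\xi=Z_i-Z_j$ and $r=|\xi|\le\sqrt2$. A gather catches both cards when its center is in the lens $\Lambda=(Z_i+U)\cap(Z_j+U)$. If $r\le2\delta$, the lens contains the disc of radius $\delta-r/2$ about the midpoint of the cards, so
\begin{equation}\label{eq:lens}
\Ar(\Lambda)\ge\pi(\delta-r/2)^2 .
\end{equation}

We measure the separation of the cards with a function that is superharmonic except very near the origin. Far apart, the cards then drift together on this scale. Close together, they are likely to be gathered.

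\begin{lemma}\label{lem:h}
Let $\delta\le1$. There is a radial function $h$ on $\rr^2$, nondecreasing in $|x|$, such that:
\begin{enumerate}[(a)]
\item $0\le h\le H:=1.3/\delta^2$;
\item on $\{|x|\le\sqrt2\}$, $h$ agrees with a $C^2$ function on the plane and satisfies $\Delta h\le-1+16\delta^{-2}1\{|x|<\delta/2\}$;
\item if $|x|\ge3\delta/2$, the average of $h$ over $x+U$ is at most $h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\delta/2$ and define $h$, as a function of the radius, by $h(0)=0$ and
\[
rh'(r)=\big(\chi(r)-r^2/2\big)^+,\qquad \chi(r)=1-\big((1-r^2/\rho^2)^+\big)^2 .
\]
Since $\min(r^2/\rho^2,1)\le\chi(r)\le 1$, the outer positive part has no effect for $r\le\sqrt2$, and $h$ is constant beyond $\sqrt2$. Integrating gives
\[
\max h=\tfrac14+\log(2\sqrt2/\delta)\le1.3+\log(1/\delta)\le1.3/\delta^2,
\]
which is (a). The function $\chi$ is $C^1$, and is a polynomial in $r^2$ near zero. So omitting the outer positive part gives a $C^2$ function on the plane, with Laplacian
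\[
r^{-1}(rh')'=4\rho^{-2}(1-r^2/\rho^2)^+-1 .
\]
This is (b). For $r\ge\rho$, the function $rh'(r)$ is nonincreasing, so $h$ is a concave function of $\log r$. If $|x|\ge3\delta/2$, the disc $x+U$ lies in this region, and the average of the harmonic function $\log|\cdot|$ over it is $\log|x|$. Jensen's inequality gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meeting}]
If $\delta>1$, then always $r<3\delta/2$. By \eqref{eq:lens}, gathers catch both cards at rate at least $\mu\pi\delta^2/16\ge\alpha$, and the claim follows. Suppose $\delta\le1$, and set
\[
V(t)=\big(R+h(\xi(t))\big)1\{t<\tau\},\qquad R=\frac{45}{\mu\delta^2}.
\]
Before $\tau$, It\^o's formula gives three contributions to the drift of $V$. The remaining terms are martingales, since their integrands are bounded.

\smallskip
\noindent\emph{Reflection.} The gradient $\nabla h(\xi)$ is a nonnegative multiple of $\xi$. A coordinate of one card is pushed up only when it equals $0$, and is then no larger than the same coordinate of the other card. It is pushed down only when it equals $1$, and is then no smaller. So the reflection terms are nonincreasing.

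\smallskip
\noindent\emph{Diffusion.} By \eqref{eq:F}, the continuous martingale part of $\xi$ has covariation $2aI_2\,dt$, where $a=\frac12\big(p\pi\delta^2-p^2\Ar(\Lambda)\big)$ lies in $[v,\pi\delta^2/2]$. By Lemma \ref{lem:h}(b), the resulting drift is
\begin{equation}\label{eq:diffdrift}
a\,\Delta h(\xi)\le-v+8\pi\,1\{r<\delta/2\}.
\end{equation}

\smallskip
\noindent\emph{Gathers.} A gather centered in $\Lambda$ lowers $V$ by at least $R$. One centered at $w\in(Z_i+U)\setminus\Lambda$ changes the distance between the cards to $|\Pi w-Z_j|\le|w-Z_j|$. The same holds with $i$ and $j$ exchanged, and the two resulting integrals are equal by symmetry about the midpoint. So the drift from gathers is at most $\mu J$, where
\[
J=2\int_{(Z_i+U)\setminus\Lambda}\big(h(w-Z_j)-h(\xi)\big)\,dw-R\,\Ar(\Lambda).
\]
If $r\ge3\delta/2$, the integral over the whole disc $Z_i+U$ is nonpositive by Lemma \ref{lem:h}(c). Removing $\Lambda$ adds at most $H\Ar(\Lambda)$, so $J\le(2H-R)\Ar(\Lambda)\le0$. If $r<3\delta/2$, bound the integrand by $H$ and use \eqref{eq:lens} and $\mu\le1$ to get
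\[
\mu J\le\pi\Big(2.6-45\Big(1-\frac r{2\delta}\Big)^2\Big).
\]
This is negative because $45/16>2.6$. For $r<\delta/2$ it is less than $-8\pi$, because $45\cdot9/16>10.6$. In all cases, therefore,
\begin{equation}\label{eq:jumpdrift}
\mu J\le-8\pi\,1\{r<\delta/2\}.
\end{equation}

\smallskip
Adding \eqref{eq:diffdrift} and \eqref{eq:jumpdrift} shows that $V(t)+v\,(t\wedge\tau)$ is a supermartingale. Since $R+H\le46.3/(\mu\delta^2)$,
\[
\alpha V(t)\le\frac{46.3}{30}\,pq\delta^2\,1\{t<\tau\}\le v\,1\{t<\tau\}.
\]
Hence $e^{\alpha t}V(t)$ is a supermartingale too, and
\[
\Prob(\tau>t)\le\frac{\E V(t)}R\le\frac{R+H}R\,e^{-\alpha t}\le1.03\,e^{-\alpha t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
The chains $Z^n$ are symmetric, so their limit $Z$ is symmetric. By construction $Z$ starts afresh at each gather, in particular at $\tau_{ij}$, when cards $i$ and $j$ coincide. Lemma \ref{lem:exchange} and Proposition \ref{prop:meeting} now give (ii).

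For (iii) we compare constants. From $K_0(x)=\int_0^\infty e^{-x\cosh u}du$ and $\cosh u\ge1+u^2/2$,
\[
0<x^4K_0(x)\le\sqrt{\pi/2}\;x^{7/2}e^{-x}\le\sqrt{\pi/2}\,\Big(\frac7{2e}\Big)^{7/2}<3.1\qquad(x>0).
\]
Since $\sigma^2=1/2$, the argument of $K_0$ in \eqref{eq:fp} is $(2/\delta+2\sqrt2)/\sqrt{\pi pq}$. Using $\mu\ge(1+2\delta)^{-2}$, we obtain
\[
0<\fp\le\frac{3.1\,\pi\mu pq^2\delta^2}{(2/\delta+2\sqrt2)^4}.
\]
The denominator is at least $512/\delta^2$ by the inequality of arithmetic and geometric means, and it is also at least $64$. The first bound gives $\fp\le\mu pq\delta^4/50$. The second, with $pq^2\le1/4$, gives $\fp\le\mu\delta^2/25$. So $\alpha\ge\frac32\fp$ for every $\delta$. Since $\fp$ does not depend on $\mu$, taking $\mu=(1+2\delta)^{-2}$ in the second bound shows that $\fp<1$. Finally, for $t\ge\fp^{-1}\log(m/\epsilon)$, part (ii) gives
\[
\norm{\gamma(t)-\uni}_{\TV}\le1.03\,m\Big(\frac\epsilon m\Big)^{3/2}\le\frac{1.03}{\sqrt2}\,\epsilon<\epsilon .\qedhere
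\]
\end{proof}

\end{document}
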